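\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sign}{sign}

\title{Ranks of Surgery Obstructions over Geometric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many generators are needed to represent a class in the image of the $L$-theoretic assembly map. For a class of groups containing all compact special groups, we show that the asymptotic answer in finite covers is given by the dimensions of anisotropic forms over division rings. The symmetric signature of an even-dimensional aspherical manifold $M$ with such a fundamental group has asymptotic rank exactly $|\chi(M)|$, and no odd multiple has smaller rank.

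Even multiples behave differently. For every $\varepsilon>0$ we construct a closed aspherical manifold with $\chi(M)\neq0$ for which four times the symmetric signature has rank at most $\varepsilon|\chi(M)|$. Thus no inequality of Milnor--Wood type, uniform in the dimension, bounds surgery obstructions below by the Euler characteristic. One geometric consequence is a Poincar\'e complex with the same fundamental group which is not homotopy equivalent to a manifold, and which differs from an aspherical complex by a free module of rank at most $\varepsilon|\chi(M)|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of closed aspherical manifolds has two halves. The Borel conjecture predicts that the fundamental group determines the manifold. Wall's problem asks whether every finitely presented Poincar\'e duality group occurs. In high dimensions both are studied through assembly maps such as
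\[
a_L\colon B\Gamma_+\wedge L(\Z)\longrightarrow L(\Z\Gamma).
\]
Carlsson and Goldfarb \cite{CG} address the question of when these maps are equivalences, which governs the first half.

For the second half, one integer survives even when assembly is an equivalence. It is Quinn's index, which lies in $1+8\Z$ and equals $1$ for manifolds \cite{Qu,BFMW}. Starting from an aspherical manifold $M$, one changes the index by inserting a quadratic form over $\Z\Gamma$ that represents a multiple of the symmetric signature $\sigma(M)$. The module carrying the form becomes a higher homotopy group. Its rank measures how far the result is from being aspherical.

This leads to a quantitative question about assembly: how large must a representative of a given class be? The question goes back to Gromov \cite[\S8$\frac12$]{Gr}, who bounded the rank from below by Lusztig's signatures of flat bundles \cite{Lu}. Manin, Tshishiku and Weinberger \cite{MTW} have recently developed this method for locally symmetric spaces. For a product of hyperbolic surfaces it shows that $\ell\sigma(M)$ has rank at least $|\ell|\,|\chi(M)|$, which is a form of the Milnor--Wood inequality. We determine which part of this inequality holds in general.

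For $x\in L_n(\Q\Gamma)$, let $\rk(x)$ be the least total number of generators of the chain modules of a Poincar\'e complex representing $x$. The \emph{asymptotic rank} is
\[
\rho(x)=\inf_{\Gamma'}\ \frac{\rk(x|_{\Gamma'})}{[\Gamma:\Gamma']},
\]
where $\Gamma'$ runs over the subgroups of finite index. Let $\mathcal P$ be the class of finitely generated groups which are poly-free and residually finite rationally solvable (RFRS). It contains the finitely generated subgroups of right-angled Artin groups \cite{HS,KS}, hence the fundamental groups of all compact special cube complexes \cite{HW}.

\medskip
{\bf The Main Theorem.}
{\it Consider closed oriented aspherical manifolds $M$ of even dimension with fundamental group in $\mathcal P$.
\begin{enumerate}
\item For every such $M$ and every odd $\ell$ we have $\rk(\ell\sigma(M))\ge|\chi(M)|$. Moreover $\rho(\sigma(M))=|\chi(M)|$.
\item For every $\varepsilon>0$ there is such an $M$ with $\chi(M)\ne0$ and
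\[
\rk(4\sigma(M))\le\varepsilon\,|\chi(M)|.
\]
\end{enumerate}}

So the sum of four copies of a class can have arbitrarily small rank compared with the class itself. The upper bounds in both parts come from a general result. Write $w(x)$ for the dimension of the anisotropic form that represents $x$ over the Hughes-free division ring of the group, with $w(x)=0$ in odd dimensions.

\medskip
{\bf The Rank Theorem.}
{\it Let $\Gamma\in\mathcal P$ and let $k$ be a subfield of $\mathbb C$ closed under conjugation. For every $x\in L_n(k\Gamma)$,}
\[
\rho(x)=\inf_{\Gamma'}\ \frac{w(x|_{\Gamma'})}{[\Gamma:\Gamma']}.
\]

Part (2) of the Main Theorem has an integral form, which is its application to Wall's problem.

\medskip
{\bf The Geometric Corollary.}
{\it For every $\varepsilon>0$ there are a closed aspherical manifold $M^{2m}$ with $\chi(M)\neq0$, a finite Poincar\'e complex $X$, and a degree one map $X\to M$ inducing an isomorphism on $\pi_1$, with the following properties. The universal cover of $X$ is homotopy equivalent to a wedge of $m$-spheres. The module $\pi_m(X)$ is free of rank at most $\varepsilon|\chi(M)|$. The complex $X$ is not homotopy equivalent to a closed manifold, and its index is $65$.}

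\medskip
{\bf Comment:} This falls short of a solution of Wall's problem. A counterexample would need $\pi_m(X)=0$, and we do not achieve that. Our examples show that the problem cannot be settled by a Milnor--Wood inequality, even when $\chi\ne0$. Their dimension grows as $\varepsilon\to0$.

\medskip
{\bf Guide to the proof:} There are three ingredients.
\begin{enumerate}
\item {\bf From division rings to finite covers.} Surgery over the division ring lifts to the group ring by the localization theorem of Neeman and Ranicki \cite{NR}. Kielak's theorem \cite{Ki} then lets us cancel the superfluous generators in cyclic covers. The use of Novikov rings to count cells in cyclic covers is due to Pajitnov \cite{Pa}.
\item {\bf Anisotropy at the prime 2.} The recent proofs of the Singer conjecture for special groups \cite{LR,SG} use Steenrod squares with coefficients in a division ring of characteristic two. Propositions \ref{flat} and \ref{modtwo} and Appendix \ref{squares} follow their method, and we claim no novelty for them. We lift the conclusion to characteristic zero.
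\item {\bf Isotropy over $\Q(\omega)$.} A primitive cube root of unity satisfies $\omega+\bar\omega=-1$, and this removes the obstruction at $2$. We plumb two products of surfaces so that a vector $x+y\omega$ is isotropic, and close up by the reflection trick \cite{Da}. Taking powers amplifies the gain. That such self-intersections are essentially $2$-primary is also the idea behind Avramidi's rational manifold models \cite{Av}.
\end{enumerate}
No isomorphism conjecture is used.

\section{Poincar\'e Complexes and Division Rings}

\subsection{Definitions}
Let $k\subseteq\mathbb C$ be closed under conjugation. The involution on $k\Gamma$ conjugates scalars and inverts group elements. An $n$-dimensional \emph{Poincar\'e complex} over $k\Gamma$ is a bounded complex $C$ of finitely generated projective right modules with a nonsingular symmetric pairing of degree $n$ \cite{Ra}. We require $C$ to be chain equivalent to a finite free complex. The cobordism group is $L_n(k\Gamma)$. Since $2$ is invertible, it is Wall's group $L_n^h$.

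\begin{Definition}
The \emph{size} of $C$ is the sum over $j$ of the least number of generators of $C_j$. For $x\in L_n(k\Gamma)$, the least size of a representative is $\rk(x)$, and $\rho(x)$ is defined as in the introduction.
\end{Definition}

A closed oriented manifold has a symmetric signature $\sigma_k(M)\in L_n(k\pi_1M)$, and we put $\sigma=\sigma_\Q$. Restriction to a subgroup of finite index corresponds to the finite cover, and tensor products correspond to products of manifolds. Tensoring representatives gives
\begin{equation}\label{product}
\rho(x\otimes y)\le\rho(x)\rho(y).
\end{equation}

Let $k\Gamma\to\Delta$ be a map of rings with involution, where $\Delta$ is a division ring. The Witt class of the form on the middle homology of $C\otimes\Delta$ depends only on the class $x$ of $C$. Let $w_\Delta(x)$ be the dimension of its anisotropic representative, or zero if $n$ is odd. Clearly
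\begin{equation}\label{lower}
w_\Delta(x)\le\rk(x).
\end{equation}

A group is \emph{poly-free} if it has a finite subnormal series with free quotients, of any rank. It is \emph{RFRS} if it has a chain $\Gamma=\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ of normal subgroups of finite index with trivial intersection, in which $\Gamma_{i+1}$ contains the kernel of $\Gamma_i\to H_1(\Gamma_i;\Q)$. The class $\mathcal P$ is closed under finite products and finitely generated subgroups.

\subsection{Hughes-free division rings}
In the rest of this section $k$ is any field. We quote the following results.

\begin{Theorem}\label{quoted}
Let $\Gamma$ be poly-free.
\begin{enumerate}
\item \textup{\cite{Hu1,Hu2}} The ring $k\Gamma$ has a unique Hughes-free division ring of fractions $D_k\Gamma$. Consequently, the division subring generated by a subgroup $H$ and a subfield $k'$ is $D_{k'}H$. The involution and the automorphisms of $k$ extend to $D_k\Gamma$.
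\item \textup{\cite{Le,Hu2,Gra}} If $\Gamma/N$ is free, the subring generated by $D_kN$ and $\Gamma$ is a crossed product $D_kN*\Gamma/N$. It is a free ideal ring, and $D_k\Gamma$ is its universal localization at the full matrices.
\item \textup{\cite{JZ}} If $\Gamma\in\mathcal P$, the rank over $D_k\Gamma$ of a matrix over $k\Gamma$ is at least its rank under any homomorphism from $k\Gamma$ to a division ring.
\item \textup{\cite[Theorem 5.2]{Ki}, \cite[Theorem 5.2]{Fi}} Let $1\neq\Gamma\in\mathcal P$, and let $A$ be a square matrix over $k\Gamma$ which is invertible over $D_k\Gamma$. There are a subgroup $H$ of finite index and an epimorphism $\xi\colon H\to\Z$ such that $A$, as a map of free $kH$-modules, is invertible over the Novikov ring of $(kH,\xi)$.
\end{enumerate}
\end{Theorem}

The Novikov ring consists of the formal sums having finitely many terms in each set $\{\xi\le c\}$.

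\subsection{Localization}

\begin{Proposition}\label{flat}
If $\Gamma$ is poly-free, then $D=D_k\Gamma$ is the universal localization of $k\Gamma$ at the square matrices invertible over $D$. Moreover $D\otimes^{\mathbf L}_{k\Gamma}D\simeq D$.
\end{Proposition}

\begin{proof}
We induct on the length of the series. Let $\Gamma/N$ be free, with the statement known for $N$, and put $S=D_kN*\Gamma/N=D_kN\otimes_{kN}k\Gamma$. Then $S$ is the universal localization of $k\Gamma$ at the matrices over $kN$ invertible over $D_kN$. Since $S$ is free over $D_kN$,
\[
\Tor_i^{k\Gamma}(S,S)=\Tor_i^{kN}(D_kN,S)=0\qquad(i>0).
\]
The ring $S$ is hereditary, and $\Tor_1^S(D,D)=0$ as for every universal localization \cite[Chapter 4]{Sc}. Therefore
\[
D\otimes^{\mathbf L}_{k\Gamma}D\simeq D\otimes_S^{\mathbf L}(S\otimes^{\mathbf L}_{k\Gamma}S)\otimes_S^{\mathbf L}D\simeq D\otimes^{\mathbf L}_SD\simeq D.
\]
By Cramer's rule \cite[Chapter 4]{Sc}, every square matrix over $S$ is stably associated to a square matrix over $k\Gamma$. So $D$ is a universal localization of $k\Gamma$.
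\end{proof}

Let $\mathcal S$ be the thick subcategory of perfect $k\Gamma$-complexes generated by the cones of these matrices. Proposition \ref{flat} is the hypothesis of \cite[Theorem 0.7]{NR}. That theorem says that extension of scalars
\begin{equation}\label{verdier}
\mathrm{Perf}(k\Gamma)/\mathcal S\longrightarrow\mathrm{Perf}(D)
\end{equation}
is fully faithful.

\section{Rank in Finite Covers}

In this section $\Gamma\in\mathcal P$, the field $k\subseteq\mathbb C$ is closed under conjugation, $D=D_k\Gamma$, and $w=w_D$.

\subsection{Surgery over the division ring}

\begin{Lemma}\label{surgery}
Every $x\in L_n(k\Gamma)$ has a representative $C'$ with $\dim_DH_*(C'\otimes D)=w(x)$.
\end{Lemma}

\begin{proof}
Take a representative $C$ and a maximal totally isotropic graded subspace $I$ of $H_*(C\otimes D)$. Then $\dim I^\perp/I=w(x)$. Choose a finite free complex $E_0$ with zero differential and a map $E_0\otimes D\to C\otimes D$ inducing the inclusion of $I$.

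Since \eqref{verdier} is full, this map is a fraction $E_0\leftarrow E\to C$ whose left arrow has cone $Z\in\mathcal S$. The pairing of $C$ pulls back to a chain map $E\to E^{n-*}$ which is null-homotopic over $D$. Since \eqref{verdier} is faithful, we can refine the fraction so that this map is null-homotopic over $k\Gamma$. Now replace $E$ by $E\oplus Z$, sending $Z$ to zero in $C$. This makes $E$ equivalent to a finite free complex and does not change $E\otimes D$.

As $2$ is invertible, the whole symmetric structure pulled back to $E$ is null-homotopic. Algebraic surgery \cite[\S4]{Ra} on $E\to C$ gives a complex $C'$ cobordant to $C$. Surgery commutes with extension of scalars, so $H_*(C'\otimes D)\cong I^\perp/I$.
\end{proof}

\subsection{Cancellation in cyclic covers}

\begin{Lemma}\label{cancel}
Let $C$ be a finite free $k\Gamma$-complex, let $b=\dim_DH_*(C\otimes D)$, and let $\varepsilon>0$. Over some subgroup $\Gamma'$ of finite index, $C$ is chain equivalent to a projective complex of size at most $(b+\varepsilon)[\Gamma:\Gamma']$.
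\end{Lemma}

\begin{proof}
We may assume $\Gamma\neq1$. Choose a subset $J_j$ of the basis of $C_j$ which $d_j$ carries bijectively to a basis of its image over $D$. The $D$-cycles project injectively to the coordinates outside $J_j$. So there is a set $I_j$ of such coordinates to which the $D$-boundaries project isomorphically. The block $A_j$ of $d_j$ with columns $J_j$ and rows $I_{j-1}$ is invertible over $D$. In all, $b$ basis elements lie outside the sets $I_j$ and $J_j$.

Apply Theorem \ref{quoted}(4) to $\bigoplus A_j$. Restriction to $H$ multiplies all these numbers by the index, so we may assume $H=\Gamma$. Truncating the Novikov inverses gives matrices $B_j$ over $k\Gamma$ and a constant $c\geq1$ such that the entries of $1-B_jA_j$ and $1-A_jB_j$ are supported in $\{1\le\xi\le c\}$.

Let $s>c$ and $\Gamma'=\xi^{-1}(s\Z)$. For a basis element $e$ and $g\in\Gamma$, give $eg$ the \emph{level} $\xi(g)\bmod s$. Each level of $e\cdot k\Gamma$ is a free $k\Gamma'$-module of rank one. Let $P_j$ be the sum of the levels $0,\dots,s-c-1$ in the span of $J_j$. Consider the composite
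\[
P_j\xrightarrow{\,d_j\,}C_{j-1}\longrightarrow\mathrm{span}(I_{j-1})\xrightarrow{\,B_j\,}\mathrm{span}(J_j)\longrightarrow P_j,
\]
where the unmarked arrows are projections. It differs from the identity by a map that strictly raises levels, so it is invertible. Thus $P_j\to d_jP_j$ is a contractible direct summand of $C$.

Splitting off this summand changes the other differentials only by zero blocks. So the summands can be removed one after another, and $C$ is chain equivalent to a complex with projective terms
\[
C'_j=C_j/(P_j+d_{j+1}P_{j+1}).
\]

It remains to count generators. First use the $s$ levels of each basis element outside $I_j\cup J_j$, the $c$ omitted levels of $J_j$, and the boundaries of the $c$ omitted levels of $J_{j+1}$. The quotient of $C_j'$ by these elements is the cokernel of $A_{j+1}$. In the cokernel $eg=(1-A_{j+1}B_{j+1})eg$, and this substitution raises $\xi$ by an amount between $1$ and $c$. Repeating it shows that the cokernel is generated by the levels $0,\dots,c-1$. Hence $C'$ has size at most $sb$ plus a constant independent of $s$.
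\end{proof}

\begin{proof}[Proof of the Rank Theorem]
A Poincar\'e structure can be transported along a chain equivalence. So Lemmas \ref{surgery} and \ref{cancel} give $\rho(x)\le w(x)$. Applied to $x|_{\Gamma'}$, this gives $\rho(x)\le w(x|_{\Gamma'})/[\Gamma:\Gamma']$. The opposite inequality for the infimum follows from \eqref{lower}.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Odd multiples}\label{odd}
Let $M$ be closed, oriented and aspherical of dimension $2m>0$, with $\Gamma=\pi_1M\in\mathcal P$. Put $b=|\chi(M)|$ and $F=D_{\F_2}\Gamma$.

\begin{Proposition}[cf.\ \cite{LR,SG}]\label{modtwo}
We have $H^j(M;F)=0$ for $j\ne m$. The intersection form on $H^m(M;F)$ satisfies $\bar\lambda(\alpha,\alpha)\neq0$ for all $\alpha\ne0$.
\end{Proposition}

\begin{proof}
Give $F\otimes_{\F_2}F$ the diagonal action. By Poincar\'e duality,
\[
H^i(M;F\otimes F)\cong H_{2m-i}(\Gamma;F\otimes F)\cong\Tor^{\F_2\Gamma}_{2m-i}(F,F).
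\]
By Proposition \ref{flat} this group vanishes for $i<2m$. For $i=2m$ it is identified with $F$ by $a\otimes a'\mapsto a^*a'$, and $\alpha\cup\alpha$ corresponds to $\bar\lambda(\alpha,\alpha)$. Apply Lemma \ref{steenrod} for $j=0,1,\dots,m$ in turn. It gives the vanishing for $j<m$ and then the assertion about $\bar\lambda$. Duality gives the vanishing for $j>m$.
\end{proof}

Let $\Lambda$ be the universal localization of $\Z\Gamma$ at all square matrices invertible over $F$. The involution extends to $\Lambda$, and $\Lambda/2\Lambda=F$ by Proposition \ref{flat}. Let $\mathcal O=\varprojlim\Lambda/2^r\Lambda$.

\begin{Lemma}
The ring $\mathcal O$ is a noncommutative discrete valuation ring with uniformizer $2$ and residue ring $F$.
\end{Lemma}

\begin{proof}
The ring is $2$-adically complete and separated, and $\mathcal O/2\mathcal O=F$. So every nonzero element is a power of $2$ times a unit. It remains to show that $2$ is not nilpotent.

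Suppose $2^{r-1}\in2^r\Lambda$. This relation already holds after inverting finitely many matrices, and hence after inverting their block sum $A$. By Theorem \ref{quoted}(4), $A$ is invertible over a Novikov ring of a finite-index subgroup $H$ with coefficients in $\F_2$. Units lift modulo nilpotent ideals, so the same holds with coefficients in $\Z/2^r$. We obtain a homomorphism, inverting $A$, from $\Z\Gamma$ to the matrices of size $[\Gamma:H]$ over the latter Novikov ring. In that ring $2^r=0\neq2^{r-1}$, a contradiction.
\end{proof}

Thus $\Delta=\mathcal O[\frac12]$ is a division ring with involution which receives a map from $\Q\Gamma$. The complex $C^*(M;\mathcal O)$ is equivalent to a finite free complex over a local ring. By Proposition \ref{modtwo} it is therefore equivalent to a free module $W$ of rank $b$ in degree $m$. Its form is nonsingular and reduces to $\bar\lambda$.

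Let $\ell=2t+1>0$. The subspace
\[
I=\{(u_1,u_1,\dots,u_t,u_t,0)\}\subseteq (W/2W)^\ell
\]
is totally isotropic of dimension $tb$, and $I^\perp/I$ carries the anisotropic form $\bar\lambda$. If $J$ is any totally isotropic subspace, it follows that $J\cap I^\perp=J\cap I$. The pairing then embeds $J/(J\cap I)$ in the dual of $I/(J\cap I)$. Hence $\dim J\le tb$.

A totally isotropic subspace of $W^\ell\otimes\Delta$ meets $W^\ell$ in a direct summand. Its reduction modulo $2$ is totally isotropic of the same dimension, so that dimension is at most $tb$. By \eqref{lower},
\[
\rk(\ell\sigma(M))\ge w_\Delta(\ell\sigma(M))\ge\ell b-2tb=b.
\]
Negative $\ell$ follow from $\rk(-x)=\rk(x)$. Applying the inequality to all finite covers gives $\rho(\sigma(M))\ge b$.

Conversely, Theorem \ref{quoted}(3) bounds the Betti numbers of $M$ over $D_\Q\Gamma$ by those over $\Delta$. Together with the Euler characteristic this gives
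\begin{equation}\label{singer}
\dim H_m(M;D_\Q\Gamma)=b,\qquad H_j(M;D_\Q\Gamma)=0\quad(j\ne m).
\end{equation}
The Rank Theorem now gives $\rho(\sigma(M))\le b$. This proves part (1).

\subsection{A plumbing of two products of surfaces}
Fix $m\ge3$ and $r>2m$, and put $\eta=(-1)^m$. Let $\Sigma$ be a compact oriented surface with one $0$-handle and $r$ handles of index $1$. Let $T_1$ and $T_2$ be two copies of $\Sigma^m$. Each has a product handle decomposition with $r^m$ handles of index $m$, with $mr^{m-1}$ of index $m-1$, and with none of index above $m$.

The boundary connected sum $T_0=T_1\natural T_2$ is aspherical. Its fundamental group $\pi=(F_r)^m*(F_r)^m$ is a right-angled Artin group. Let $\partial_i$ be the top boundary matrix of $T_i$, taken over $\Z\pi$. Let $\phi_i$ be the component in degree $m$ of a chain map representing
\[
C_*(T_i;\Z\pi)\longrightarrow C_*(T_i,\partial T_i;\Z\pi)\simeq C^{2m-*}(T_i;\Z\pi).
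\]
For any map from $\Z\pi$ to a ring with involution, the intersection number of two $m$-cycles $z,z'$ of $T_i$ with those coefficients is $z^*\phi_iz'$. The matrix $\phi_i$ need not be $\eta$-Hermitian, but the pairing on cycles is.

\begin{Lemma}\label{plumb}
Let $\beta$ be any square matrix of size $r^m$ over $\Z\pi$. There is a compact oriented smooth $2m$-manifold $T\simeq T_0$ whose intersection pairing on $m$-cycles, with any such coefficients, is
\[
\lambda\bigl((z_1,z_2),(z_1',z_2')\bigr)=z_1^*\phi_1z_1'+z_2^*\phi_2z_2'+z_1^*\beta z_2'+\eta\,z_2^*\beta^*z_1'.
\]
\end{Lemma}

\begin{proof}
We use the construction in \cite[Theorem 5.8]{Wa}. Let $V\subset T_0$ be the union of the handles of index less than $m$. Since $m\geq3$, we have $\pi_1\partial V=\pi_1V=\pi$. The $m$-handles are attached along two families of disjoint framed $(m-1)$-spheres in $\partial V$.

Push a finger of a sphere in the second family along an arc, and then once across a sphere in the first family. This gives their tracks in $\partial V\times[0,1]$ one transverse intersection, with any prescribed sign and group element. By finitely many such moves we make the intersection matrix between the two families of tracks equal to $\beta$. The tracks within each family remain disjointly embedded.

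Attach the $m$-handles to $V\cup(\partial V\times[0,1])$ along the final framed spheres, and call the result $T$. The attaching maps have changed by homotopies, so $T\simeq T_0$ relative to $V$, with the same chain complex.

Represent a cycle by cores of handles, tracks, and a chain in $V$. Push a second cycle off the first using the framings. The intersections inside $V$ are the same for $T$ as for $T_0$, and there are none in the $m$-handles. The collar contributes nothing for $T_0$, and the two terms involving $\beta$ for $T$.
\end{proof}

From now on $T$ is the manifold obtained from
\[
\beta=\phi_1+\phi_2 .
\]

\subsection{Closing up}
Choose a flag triangulation $L$ of $\partial T$ with vertex set $S$. The reflection trick \cite[Chapter 11]{Da} gives a closed oriented aspherical manifold
\[
M=\bigl(T\times(\Z/2)^S\bigr)/\!\sim
\]
containing $T$. Two copies of $T$ that differ only in the coordinate $s$ are glued along the cell dual to $s$. Put $\Gamma=\pi_1M$. It contains $\pi$ as a retract.

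\begin{Proposition}\label{class}
The group $\Gamma$ belongs to $\mathcal P$.
\end{Proposition}

\begin{proof}
Let $\widetilde L$ be the preimage of $L$ in the universal cover $\widetilde T$, and let $A$ be the right-angled Artin group of its $1$-skeleton. We first embed $\Gamma$ in $A\rtimes\pi$.

The $\pi$-cover of $M$ is made of copies of $\widetilde T$. Replacing each copy by the cone on $\widetilde L$ gives a homotopy equivalent cube complex $Y$. Its vertex set is $(\Z/2)^S$ and all its vertex links are $\widetilde L$. The group $\pi$ fixes the vertices, so $\Gamma=\pi_1Y\rtimes\pi$.

An edge of $Y$ is labelled by a vertex of $\widetilde L$ lying over some $s\in S$. Orient it from the end with $s$-coordinate $0$. Labels and orientations define a $\pi$-equivariant cubical map from $Y$ to the Salvetti complex of $A$. It embeds each vertex link as a full subcomplex, so it is a local isometry and is injective on $\pi_1$. Thus $\Gamma\subseteq A\rtimes\pi$.

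The graph of $\widetilde L$ is properly coloured by the finite set $S$. A right-angled Artin group of finite chromatic number is poly-free \cite{HS}. So $A$, $\pi$, $A\rtimes\pi$ and $\Gamma$ are poly-free.

Call a subgroup of $G$ \emph{rational} if it ends a finite chain $G=H_0\supseteq H_1\supseteq\cdots$ of finite-index subgroups in which $H_{i+1}$ contains the kernel of $H_i\to H_1(H_i;\Q)$. Preimages of rational subgroups are rational. A finitely generated group is RFRS as soon as its rational subgroups have trivial intersection. Indeed, the characteristic chain
\[
G_0=G,\qquad G_{i+1}=\ker\bigl(G_i\to (H_1(G_i)/\text{torsion})\otimes\Z/(i+2)!\bigr)
\]
eventually enters every rational subgroup, by induction on the length of the defining chain.

So it suffices to exclude each $g\neq1$ in $A\rtimes\pi$ from a rational subgroup. Finitely generated right-angled Artin groups are RFRS \cite{KS}. This handles the case where $g$ has nontrivial image in $\pi$.

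Otherwise $g$ is a word in finitely many vertices of $\widetilde L$. The action of $\pi$ is free and $\widetilde L$ is locally finite. So for a sufficiently deep term $\pi_i$ of an RFRS chain, the graph spanned by these vertices embeds as a full subgraph of $\widetilde L/\pi_i$. Then $g$ survives in the map from $A\rtimes\pi_i$ to the right-angled Artin group of $\widetilde L/\pi_i$. Pull back a rational subgroup that misses its image.
\end{proof}

\subsection{The proof of part (2)}
Let $k=\Q(\omega)$, where $\omega$ is a primitive cube root of unity. Put $D=D_k\Gamma\supseteq D_\Q\Gamma$ and $b=|\chi(M)|$. By \eqref{singer}, $H_m(M;D)$ has dimension $b$.

\begin{Proposition}\label{isotropic}
The intersection form on $H_m(M;D)$ has a nonzero isotropic vector.
\end{Proposition}

\begin{proof}
The system $\partial_1z=\partial_2z=0$ has $2mr^{m-1}$ equations in $r^m$ unknowns. Since $r>2m$, it has a solution $z\neq0$ over $D_\Q\Gamma$. So $x=(z,0)$ and $y=(0,z)$ are cycles of $T$. Put $p=z^*\phi_1z$ and $q=z^*\phi_2z$. These are self-intersection numbers, so $p=\eta p^*$ and $q=\eta q^*$. By Lemma \ref{plumb} and the choice of $\beta$,
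\[
\lambda(x,x)=p,\qquad\lambda(y,y)=q,\qquad\lambda(x,y)=\lambda(y,x)=p+q.
\]
For $v=x+y\omega$ we obtain
\[
\lambda(v,v)=p+q+(\omega+\bar\omega)(p+q)=0 .
\]
The inclusion $T\subset M$ preserves intersection numbers. It remains to check that $v$ is nonzero in $H_m(M;D)$.

The boundary of $T_1$ is the union of the pieces $\Sigma\times\cdots\times\partial\Sigma\times\cdots\times\Sigma$. Every component of an intersection of pieces has a circle factor, whose generator $g$ makes $1-g$ invertible in $D$. These components are therefore $D$-acyclic, and by Mayer--Vietoris so is $\partial T_1$. Hence the form on $H_m(T_1;D)=\ker\partial_1$ is nonsingular. So $x$ pairs nontrivially with some cycle, and $x\ne0$ in $H_m(M;D)$.

The Galois automorphism of $k$ extends to $D$ and fixes $D_\Q\Gamma$. If $v=0$ in $H_m(M;D)$, then also $x+y\bar\omega=0$. This gives $x=0$, a contradiction.
\end{proof}

Consequently $b\ge2$ and $w(\sigma_k(M))\le b-2$. The Rank Theorem and \eqref{product} give
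\[
\rho(\sigma_k(M^j))\le(b-2)^j\qquad(j\ge1).
\]

Restrict scalars from $k$ to $\Q$, using half the trace. This at most doubles sizes, and it carries $\sigma_k$ to $\langle1,3\rangle\otimes\sigma$. Tensoring with $\langle1,2\rangle$ at most doubles sizes again. The orthogonal vectors
\[
(1,0,0,0),\quad(0,1,1,1),\quad(0,1,-1,0),\quad(0,1,1,-2)
\]
show that $\langle1,3,2,6\rangle\cong\langle1,1,1,1\rangle$ over $\Q$. Therefore
\begin{equation}\label{final}
\rho(4\sigma(M^j))\le4(b-2)^j,\qquad\text{while}\qquad|\chi(M^j)|=b^j.
\end{equation}
Choose $j$ with $4(b-2)^j<\varepsilon b^j$. By the definition of $\rho$, some finite cover of $M^j$ satisfies the inequality in part (2). Its fundamental group lies in $\mathcal P$ by Proposition \ref{class}. This completes the proof of the Main Theorem.\qed

\subsection{The Geometric Corollary}
Now let $M^{2m}$ denote the manifold just constructed, with $\varepsilon/16$ in place of $\varepsilon$. Put $\Gamma=\pi_1M$, $\eta=(-1)^m$ and $g=\rk(4\sigma(M))$.

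By periodicity, we may take a representative $C$ of size $g$ concentrated in degrees $0$ to $2i$, of dimension $2i\equiv2m\pmod4$. It is cobordant to a nonsingular form on a projective quotient $P$ of $C^i\oplus C_{i+1}$ \cite[Proposition 4.3]{Ra}. Choose $Q$ with $P\oplus Q$ free of rank $g$. Two copies of the form on $P$, together with the hyperbolic form on $Q$, give a form on a free module of rank $2g$. Its matrix $h$ is invertible and $\eta$-Hermitian, and it represents $8\sigma(M)$ in the projective group $L^p_{2m}(\Q\Gamma)$.

We make the form integral by a version of Zarhin's four-square trick. Multiplying by a square, assume that $h$ has entries in $2\Z\Gamma$. Choose an integer $N>0$ such that $Nh^{-1}$ also has entries in $2\Z\Gamma$. Multiplication by an integral quaternion of norm $N-1$ is a $4\times4$ integer matrix $u$ with $uu^t=u^tu=N-1$. Writing $h$ for $h\otimes1$ and $u$ for $1\otimes u$, we have
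\[
\Theta=\begin{pmatrix}h&u\\ \eta u^t&\eta Nh^{-1}\end{pmatrix},
\qquad
\Theta^{-1}=\begin{pmatrix}Nh^{-1}&-\eta u\\-u^t&\eta h\end{pmatrix}.
\]
So $\Theta$ is invertible over $\Z\Gamma$, of rank $16g\le\varepsilon|\chi(M)|$. It is $\eta$-Hermitian with even diagonal blocks, so it has a quadratic refinement. The Schur complement of its first block is $\eta h^{-1}$, which is rationally congruent to $h$. Hence $\Theta$ represents $64\sigma(M)$ in $L^p_{2m}(\Q\Gamma)$.

We insert this form as in \cite{BFMW}. Cut $M$ along the boundary $Z$ of a regular neighbourhood of its $2$-skeleton, so that $\pi_1Z=\Gamma$. Wall's realization theorem \cite[Theorem 5.8]{Wa} gives a normal cobordism from the identity of $Z$ to a homotopy equivalence $Z'\to Z$. It is built from $m$-handles and has kernel form $\Theta$. Glue it into the cut, using the homotopy equivalence at one end.

The result is a finite Poincar\'e complex $X$ with an $m$-connected degree one map to $M$. The homology kernel is free of rank $16g$ and lies in degree $m$. This gives the assertions about the universal cover and $\pi_m(X)$. Moreover $\sigma(X)=65\,\sigma(M)$ in $L^p_{2m}(\Q\Gamma)$.

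The map $L_*(\Z\Gamma)\to L_*^p(\Q\Gamma)$ is a rational isomorphism \cite{Ra2}. A finitely generated poly-free group has finite asymptotic dimension \cite{DS}, and $B\Gamma$ is finite, so $a_L$ is rationally injective \cite{Yu}. Thus $\sigma(X)$ assembles from a unique rational homology class, whose component of degree $2m$ is $65[M]$. The coefficient $65$ is the index. For a closed manifold with a degree one map to $M$, that component is $[M]$. So $X$ is not homotopy equivalent to a closed manifold.\qed

\appendix

\section{Cup squares with local coefficients}\label{squares}

The following lemma is a variant of \cite[Proposition 4.4]{SG}. We include a proof for completeness.

\begin{Lemma}\label{steenrod}
Let $V$ be an $\F_2\Gamma$-module. Suppose that $H^i(\Gamma;V)=0$ for $i<j$ and $H^i(\Gamma;V\otimes V)=0$ for $i<2j$. If $\alpha\in H^j(\Gamma;V)$ and $\alpha\cup\alpha=0$ in $H^{2j}(\Gamma;V\otimes V)$, then $\alpha=0$.
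\end{Lemma}

\begin{proof}
Let $\tau$ interchange the factors of $V\otimes V$. There is an equivariant linear map $\varphi\colon(V\otimes V)^\tau\to V$ with $\varphi(v\otimes v)=v$, whose kernel is the image of $1+\tau$.

Use an ordered simplicial model of $B\Gamma$, and represent $\alpha$ by a cocycle $u$. Steenrod's products $u_i=u\cup_iu\in C^{2j-i}(V\otimes V)$ satisfy $\delta u_i=(1+\tau)u_{i-1}$. The cochain $u_j$ is the pointwise square $u\otimes u$, and $u_i=0$ for $i>j$.

Starting from $c_{-1}=0$, we can solve successively
\[
\delta c_i=u_i+(1+\tau)c_{i-1},\qquad c_i\in C^{2j-i-1}(V\otimes V),\quad 0\le i\le2j .
\]
For $i=0$ this uses $\alpha\cup\alpha=0$. For $i>0$ the right side is a cocycle of degree less than $2j$. The last cochain $c_{2j}$ is zero, and in particular $\tau$-invariant.

Suppose $c_i$ is invariant and $i>j$. Then $\varphi(c_i)$ is a cocycle of degree less than $j$, so it equals some $\delta a$. Hence $c_i+\delta(a\otimes a)=(1+\tau)e$ for some $e$. It follows that $c_{i-1}+\delta e$ is invariant. It has the same coboundary as $c_{i-1}$, so we may use it instead.

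Descending in this way, we may assume that $c_j$ is invariant. Applying $\varphi$ to the equation for $\delta c_j$ gives $u=\delta\varphi(c_j)$.
\end{proof}

\section{Comparison with the Milnor--Wood inequality}

Let $E$ be a flat complex vector bundle over $M$ with a flat nondegenerate Hermitian form, possibly indefinite. The twisted signature $\sign(M;E)$ is a characteristic number \cite{Lu}, so it is multiplicative in finite covers. It is also the value on $\sigma(M)$ of a homomorphism bounded in absolute value by $\dim E\cdot\rk$. Hence
\[
|\ell|\,\frac{|\sign(M;E)|}{\dim E}\le\rho(\ell\sigma(M))\qquad(\ell\in\Z).
\]
This is the lower bound of \cite{Gr,MTW}. For a product of hyperbolic surfaces and the tensor product of the Fuchsian bundles, the quotient on the left equals $|\chi(M)|$. So in that case $\rho(\ell\sigma(M))=|\ell|\,|\chi(M)|$.

For the manifolds $M^j$ in \eqref{final}, taking $\ell=4$ shows that every such bundle satisfies
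\[
\frac{|\sign(M^j;E)|}{\dim E}\le\Bigl(1-\frac2b\Bigr)^{j}\,|\chi(M^j)|.
\]
On the other hand $\rho(\sigma(M^j))=|\chi(M^j)|$. Flat bundles therefore account for an exponentially small fraction of the rank of the symmetric signature. The same applies to every lower bound that is additive in the class. In particular, no such bound can prove part (1) of the Main Theorem.

\end{document}
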